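# From Bloch Localization to Permanent Ergodicity Breaking in Clean Tilted Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of short chains have suggested that a linear potential prevents thermalization once its gradient exceeds a critical value. We prove a form of ergodicity breaking that needs no critical gradient and lasts for infinite time. For every nonzero field and almost every interaction strength, the half-filled XXZ chain of length $L$ has at least $\exp(c\sqrt{L\ln L})$ nonthermal eigenstates at the center of its spectrum. The same holds for every nonzero interaction and almost every field. The first statement survives arbitrary finite-range perturbations that conserve particle number. If the particles carry an internal state, as in the $t$–$J$ chain, the number of nonthermal eigenstates is exponential in $L$. We also show that product states with long domains never thermalize, and that level repulsion fails for part of the clean spectrum. These states are rare, and we do not prove localization of typical states.

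## I. Introduction

Many-body localization (MBL) is usually attributed to disorder. Van Nieuwenburg, Baum and Refael [1] and Schulz *et al.* [2] proposed that a uniform force can play the same role. Ref. [1] found numerically that a tilted Heisenberg chain acquires Poisson level statistics above a field $F_c\approx2.2$, and argued that the nonergodic phase extends to zero disorder. Experiments have since observed long-lived memory in tilted chains [3,4].

The interpretation of these findings has changed. A strong field approximately conserves the dipole moment, and dipole conservation fragments the Hilbert space [5,6]. However, the general theory of such approximate conservation laws reaches only exponentially long times [7]. Kloss *et al.* showed, assuming a nondegenerate spectrum, that a discrete symmetry forces some spin transport at infinite time [8].

Doggen, Gornyi and Polyakov argued from simulations and semiclassical reasoning that states with long polarized domains violate the strong eigenstate thermalization hypothesis (ETH) at any gradient [9]; see also Ref. [10]. They allowed that such domains might eventually melt.

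The published rigorous results known to us do not decide this question. De Roeck *et al.* proved that a fixed number of interacting particles has pure point spectrum [11]. Shang, Kim and Kuwahara proved confinement at all times for finitely many fermions on a half-line, where energy conservation forbids escape [12]. Neither result covers positive density in the middle of the spectrum, where the field can supply an extensive amount of energy.

Here we treat that regime. We prove that strong ETH fails at arbitrarily weak fields, with a stretched-exponential number of exceptional eigenstates for spinless particles and an exponential number for particles with internal states. Neither disorder nor an assumption on level spacings is needed.

The proof has two steps. We first construct many approximate eigenstates whose error is far below the level spacing. We then show that, for almost all couplings, the exact eigenstates at the same energies are also nonthermal.

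Several ideas come from earlier work. The domain-wall picture is that of Ref. [9]. Combining a bottleneck with weak random detuning is the strategy of Yin, Nandkishore and Lucas [13], who applied it to perturbed error-correcting codes. Varying a single parameter to pass from quasimodes to eigenfunctions goes back to Hassell's work on billiards [14]; see also Ref. [15].

## II. Background and Model Definition

### A. Bloch localization of a domain wall

Consider a wall between a full and an empty region. If the full side lies downhill, the wall minimizes the potential energy. Moving $p$ particles across it costs at least $Fp^2$, while hopping and interactions can compensate only an amount of order $p$. The potential therefore dominates at large $p$, however small $F$ is. A wall of the opposite orientation maximizes the potential energy and is stable for the same reason.

A state containing both kinds of wall can lie in the middle of the spectrum. Energy conservation does not protect it, since the walls may exchange energy. This is the situation we analyze.

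### B. Model definition

Each site of an open chain is either empty or holds one particle in one of $q\ge1$ internal states. Let $n_j\in\{0,1\}$ be the occupation. We study

$$H=FD+B,\qquad D=\sum_{j=1}^L j\,n_j,\qquad B=\sum_{j=1}^L\Phi_j. \tag{1}$$

The Hermitian term $\Phi_j$ acts on $[j,j+r]\cap[1,L]$, conserves particle number, and has norm at most $g$. Fermions are included through the Jordan–Wigner transformation. By reflection we may take $F>0$. Up to a constant, the chain of Ref. [1] is the case $q=r=1$ with

$$B=\sum_j\left[J_0(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})+J_zS^z_jS^z_{j+1}+h_jS^z_j\right]. \tag{2}$$

We work at half filling, with $L$ a multiple of 4, and write $d=(q+1)^L$. Positive constants $c,C$ may depend on $F,g,r,q$, but not on $L$.

The number of domain walls is

$$N_w=\sum_{j=1}^{L-1}(n_j-n_{j+1})^2 .$$

We choose generic couplings in one of two ways, each with its own observable $V$.

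* **Case (a).** Fix $F>0$ and any $B_0$ of the form allowed in (1). Set $B=B_0-\tfrac U2N_w$ and vary $U$. The observable is $V=N_w$. In (2), $U$ is the Ising coupling $J_z$.
* **Case (b).** Take (2) with $h_j=0$ and any fixed $J_0$ and $J_z\neq0$, and vary $F$. The observable is $V=J_z(L-1)/4-B$, the deviation of the internal energy from its ferromagnetic value.

In both cases $\pm V\le CN_w$. Case (b) includes the couplings $J_0=J_z=1$ of Ref. [1].

The spectrum has width of order $L^2$. We call

$$|E-E_c|\le(F+g)L,\qquad E_c=FL(L+1)/4,$$

the *central shell*. It contains at least a fraction $L^{-4}$ of all levels. The microcanonical value of $V$ in this shell is (Appendix A)

$$V_{\rm th}=\begin{cases}L/2+O(L^{2/3})&\text{in case (a)},\\ J_zL/4+O(L^{2/3})&\text{in case (b)}.\end{cases} \tag{3}$$

A *pattern* is a half-filled string $\sigma\in\{0,1\}^L$, and $M$ denotes its number of walls. Put $\Lambda=400r^2\ln(q+1)$.

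* For $q=1$, let $\ell=\lceil\Lambda L/\ln L\rceil$. A pattern is *admissible* if all its domains have length at least $\ell$.
* For $q\ge2$, let $\ell=L/4$. The only admissible pattern is $1^{L/4}0^{L/2}1^{L/4}$.

## III. Results and Discussion

### A. Nonthermal eigenstates

**Theorem 1.** *In case (a) or (b), the following holds for almost every value of the varied parameter and all sufficiently large $L$. The central shell contains at least $\mathcal N$ orthonormal eigenstates of $H$ with*

$$|\langle V\rangle|\le C\sqrt{L\ln L},$$

*where*

$$\mathcal N\ge\begin{cases}\exp\big(c\sqrt{L\ln L}\big),&q=1,\\ \exp(cL),&q\ge2.\end{cases}$$

*If $q\ge2$ and $F\ge40(r+1)g$, then $\mathcal N\ge q^{L/2}$.*

By (3), these eigenstates differ from the thermal ensemble by an extensive amount in a sum of local observables. Strong ETH therefore fails, also throughout the range $F<2.2$ that appears ergodic in Ref. [1]. Since $B_0$ is arbitrary, case (a) allows integrability-breaking terms, any bounded potential, and terms that break every internal symmetry.

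For $q=1$ in case (a), these states also violate the volume law. The entropy of any subsystem is at most the Shannon entropy of the occupation string. That string is determined by $n_1$ and the wall positions. With $h$ the binary entropy, subadditivity and concavity give the bound

$$\ln2+(L-1)\,h\!\left(\frac{\langle N_w\rangle}{L-1}\right)=O\big(\sqrt L\,\ln^{3/2}L\big).$$

### B. Level statistics

The clean chain also has an anomaly in its level statistics, with no exceptional couplings.

**Theorem 2.** *Consider (2) with $h_j=0$ and any $F>0$, $J_0$, $J_z$. For all sufficiently large $L$, some interval of length $2\cdot2^{-10L}$ in the central shell contains at least $\exp(c\ln^2L)$ eigenvalues, counted with multiplicity.*

The mean spacing in the shell is at least $cL2^{-L}$. Such clusters are incompatible with a finite superposition of Wigner–Dyson spectra. They contain too few levels to affect the mean gap ratio.

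### C. Dynamics and experimental measurables

In this subsection $q=1$, and the initial state is the product state $|\sigma\rangle$. A bar denotes the infinite-time average.

**Theorem 3.** *In case (a) or (b), for almost every value of the varied parameter and all sufficiently large $L$, every admissible pattern satisfies*

$$\big|\overline{\langle V(t)\rangle}\big|\le CM .$$

In case (a), the mean number of walls thus stays within a constant factor of its initial value, rather than growing to $L/2$. In case (b), the field never heats the chain. For domains of this length, this excludes the eventual thermalization left open in Ref. [9].

Theorem 3 does not fix the positions of the walls, because different patterns can be nearly degenerate. Exponentially weak disorder is enough to fix them.

**Theorem 4.** *Fix $F>0$, $B_0$ and $W_0$. Let $B=B_0+\sum_jh_jn_j$, with $h_j$ independent and uniform on $[-W,W]$, where $2^{-L}\le W\le W_0$. For sufficiently large $L$, with probability at least $1-2^{-L}$, every admissible pattern satisfies*

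$$\sum_j\big|\overline{\langle n_j(t)\rangle}-\sigma_j\big|\le CM .$$

*On the same event, every site $j$ farther than $\ell/4$ from all walls satisfies*

$$\sup_t|\langle n_j(t)\rangle-\sigma_j|\le C(\ln L)^3/L^2 .$$

## IV. Dipole Moment Analysis

We now construct the approximate eigenstates. Throughout, $L$ is sufficiently large.

Fix an admissible $\sigma$, with walls at the half-integers $x_1<\dots<x_M$. Between consecutive walls, cut a bond at distance at least $\ell/3$ from both. This gives intervals $I_1,\dots,I_M$, each containing one wall. Let $s_i=+1$ if $\sigma$ is occupied just to the left of $x_i$, and $s_i=-1$ otherwise.

Consider occupation strings $\tau$ with the same particle number as $\sigma$ in every $I_i$. The excess dipole of wall $i$ is

$$m_i=s_i\sum_{j\in I_i}j(\tau_j-\sigma_j)=\sum_{j\in I_i}|j-x_i|\,|\tau_j-\sigma_j| .$$

Let $\Omega\subset I_i$ be the set where $\tau$ and $\sigma$ differ. It lies within distance $m_i$ of $x_i$. If $p$ particles have crossed the wall, then $|\Omega|=2p$ and $m_i\ge2\sum_{k=1}^p(k-\frac12)=p^2$. Writing $N_{w,i}$ for the number of walls in $I_i$, we get

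$$|\Omega|\le2\sqrt{m_i},\qquad N_{w,i}\le1+4\sqrt{m_i}. \tag{4}$$

Set $\mu=\lfloor\ell/16\rfloor$. Let $\mathcal K=\bigotimes_i\mathcal K_i$ be the space on which every $m_i\le4\mu$, and let $P$ be its projector. This space does not depend on the couplings once $\ell$ is fixed.

On $\mathcal K$, the occupations within distance $r$ of a cut agree with $\sigma$. A term that straddles a cut therefore sees only empty sites or, if $q=1$, possibly only full sites. Such a local state is the only one with its particle number, so the term acts as a constant.

Let $B_i$ be the sum of the terms supported in $I_i$. Let $e_i$ be the lowest eigenvalue of $s_iB_i$ compressed to $m_i=0$. Then, for a constant $E_\sigma$,

$$HP=\Big(E_\sigma+\sum_is_i\hat G_i\Big)P,\qquad \hat G_i=Fm_i+s_iB_i-e_i. \tag{5}$$

Write $G_i$ for the compression of $\hat G_i$ to $\mathcal K_i$. The compression of $H$ to $\mathcal K$ is $K=E_\sigma+\sum_is_iG_i$.

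Choose an orthonormal eigenbasis of each $G_i$. A *trapped state* is a product of basis vectors whose eigenvalues are all at most $F\mu$. Trapped states $\psi_\alpha$ are orthonormal eigenvectors of $K$, with eigenvalues $\varepsilon_\alpha$. Let $Q$ project onto their span.

**Lemma 1.**

1. *Every trapped state satisfies $\|(H-\varepsilon_\alpha)\psi_\alpha\|\le d^{-12}$.*
2. *For $q=1$ there are at least $2^{M\lfloor\sqrt{\mu/2}\rfloor}$ trapped states. For $q\ge2$ there are at least $q^{2k}$, where $k=\min\{L/4,\lfloor F\mu/(2(r+1)g)\rfloor\}$.*
3. *For $q=1$, $\langle\sigma|G_i|\sigma\rangle=0$ and $\|(1-Q)|\sigma\rangle\|^2\le C(\ln L)^3/L^2$.*

*Proof.* Consider one interval and drop its index. Let $P_\tau$ project onto the occupation string $\tau$. Split $A=sB_i$ into $A_d=\sum_\tau P_\tau AP_\tau$ and $A_o=A-A_d$.

*Operator bounds.* The off-diagonal part of each term is Hermitian and has norm at most $2g$. It vanishes on strings that are constant on its support. Each wall lies inside at most $r$ supports, so (4) gives

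$$\pm A_o\le2gr\,N_{w,i}\le2gr(1+4\sqrt m).$$

For the diagonal part, let $A^\Omega$ be the sum of the terms of $A$ that do not touch $\Omega$. Then $\|A-A^\Omega\|\le(r+1)g|\Omega|$. Since $\tau$ and $\sigma$ agree outside $\Omega$, the compressions of $A^\Omega$ to these two strings have the same set of eigenvalues. The lowest eigenvalue of $A$ compressed to $\tau$ therefore differs from $e$ by at most $4(r+1)g\sqrt m$.

With $C_1=8gr+4(r+1)g$, we obtain

$$\hat G\ge Fm-C_1(1+\sqrt m). \tag{6}$$

For $q=1$ each $P_\tau$ has rank one, so also

$$\hat G\le Fm+C_1(1+\sqrt m). \tag{7}$$

A single term changes $m$ by at most $(r+1)^2/4\le b$, where $b=r^2$. Put $\kappa=C_1(1+\sqrt{4\mu+b})$. Compressing the bound on $A_o$ to $m\le4\mu+b$ shows that $\|A_o\mathbf 1_{m\le4\mu}\|\le\kappa$.

*Part 1.* Let $G\psi=\varepsilon\psi$, with $\|\psi\|=1$ and $\varepsilon\le F\mu$. Let $R_k$ project onto $k<m\le4\mu$. For $k\ge2\mu$, (6) gives $G-\varepsilon\ge F\mu-\kappa\ge F\mu/2$ on the range of $R_k$. The eigenvalue equation implies

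$$R_k(G-\varepsilon)R_k\psi=-R_kA_o(R_{k-b}-R_k)\psi .$$

Hence

$$\|R_k\psi\|\le\frac{2\kappa}{F\mu}\|R_{k-b}\psi\|\le\mu^{-1/3}\|R_{k-b}\psi\| .$$

Apply this at $k=4\mu-b,\dots,4\mu-nb$, with $n=\lfloor2\mu/b\rfloor$. We find

$$\|(\hat G-\varepsilon)\psi\|=\|\mathbf 1_{m>4\mu}A_oR_{4\mu-b}\psi\|\le\kappa\,\mu^{-n/3}.$$

By (5), a trapped state has error at most $M\kappa\mu^{-n/3}$. Since $\mu\ln\mu\ge\Lambda L/17$, we have $(n/3)\ln\mu\ge15\ln d$. The prefactor is polynomial in $L$, which proves part 1.

*Part 2.* For $q=1$, put $p=\lfloor\sqrt{\mu/2}\rfloor$ and rearrange the $2p$ sites nearest the wall. This gives $\binom{2p}{p}\ge2^p$ strings with $m\le p^2\le\mu/2$. By (7), $G\le F\mu$ as a quadratic form on their span. The min–max principle gives at least $2^p$ eigenvalues of $G$ that are at most $F\mu$.

For $q\ge2$, choose a set $\Omega$ of $k$ occupied sites. On $m=0$, the operator $A^\Omega$ does not act on their internal states. The lowest eigenvalue of its compression is therefore at least $q^k$-fold degenerate, and it is at most $e+(r+1)gk$. On that eigenspace, $G\le2(r+1)gk\le F\mu$ as a quadratic form. Min–max gives at least $q^k$ eigenvalues that are at most $F\mu$.

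Taking products over the walls proves part 2.

*Part 3.* For $q=1$ we have $G|\sigma\rangle=A_o|\sigma\rangle$. This vector is orthogonal to $|\sigma\rangle$ and has norm at most $2gr$. The weight of $|\sigma\rangle$ on eigenvalues above $F\mu$ is therefore at most $(2gr/F\mu)^2$. Sum over the $M\le\ln L/\Lambda$ walls. ∎

## V. From Approximate to Exact Eigenstates

An approximate eigenstate may be a superposition of exact eigenstates that look nothing like it. To control this we use an estimate of Wegner type [16] that needs no sign condition on the perturbation. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

**Lemma 2.** *Let $X(u)=X_0+uY$ be Hermitian matrices, and let $\Pi(u)$ be the spectral projector of $X(u)$ onto $[-\eta,\eta]$. Then*

$$\int_{\mathbb R}\|\Pi Y\Pi\|_2^2\,du\le2\pi\eta\|Y\|_1 .$$

*Proof.* Put $f(x)=\eta\arctan(x/\eta)$ and $\varphi(u)=\operatorname{tr}[Yf(X(u))]$. Then $|\varphi|\le\pi\eta\|Y\|_1/2$. In an eigenbasis of $X(u)$, the Daleckii–Krein formula for the derivative of a matrix function [17] gives

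$$\varphi'(u)=\sum_{a,a'}|Y_{aa'}|^2\,\frac{f(x_a)-f(x_{a'})}{x_a-x_{a'}},$$

where the quotient means $f'(x_a)$ if the eigenvalues coincide. Every quotient is positive. It is at least $1/2$ when both eigenvalues lie in $[-\eta,\eta]$. Thus $\varphi'\ge\frac12\|\Pi Y\Pi\|_2^2$, and integration proves the claim. ∎

From now on $\eta=d^{-10}$.

**Lemma 3.** *Let $H(u)=H_0+uO$. Outside a set of $u$ of measure at most $4\pi\|O\|d^{-3}$, the following holds for all admissible patterns. If $\phi$ and $\psi$ are normalized eigenvectors of $H(u)$ and $K(u)$ whose eigenvalues differ by at most $\eta$, then*

$$\big|\langle\phi|O|\phi\rangle-\langle\psi|O|\psi\rangle\big|\le d^{-2}. \tag{8}$$

*Proof.* Apply Lemma 2 to

$$X=H(u)\otimes1-1\otimes K(u),\qquad Y=O\otimes1-1\otimes POP .$$

Here $\|Y\|_1\le2\|O\|d^2$. The vector $\phi\otimes\psi$ lies in the range of $\Pi$, so the left side of (8) is at most $\|\Pi Y\Pi\|_2$. By Markov's inequality, this exceeds $d^{-2}$ on a set of measure at most $4\pi\eta\|O\|d^6$. There are at most $2^L\le d$ patterns. ∎

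Resonances may therefore persist over a range of $u$, but only between states with nearly the same value of $O$.

In case (a), we use $u=-U/2$ and $O=N_w$. In case (b), we apply the same proof to $H/F=D+uB$, with $u=1/F$. For $F\ge F_0$ we use the window $\eta/F_0$, which multiplies the measure bound by $1/F_0$.

In both cases the exceptional measures are summable in $L$. By the Borel–Cantelli lemma, for almost every parameter value, (8) holds with $O=V$ for all sufficiently large $L$.

Let $\mathcal B$ be a set of trapped states and $Q_{\mathcal B}$ the projector onto their span. Let $\Pi_{\mathcal B}$ be the spectral projector of $H$ onto $\bigcup_{\alpha\in\mathcal B}[\varepsilon_\alpha-\eta,\varepsilon_\alpha+\eta]$. Lemma 1 gives $\|(1-\Pi_{\mathcal B})\psi_\alpha\|\le d^{-2}$ for each $\alpha\in\mathcal B$. Since $|\mathcal B|\le d$,

$$\|(1-\Pi_{\mathcal B})Q_{\mathcal B}\|\le d^{-3/2},\qquad\operatorname{rank}\Pi_{\mathcal B}\ge|\mathcal B| . \tag{9}$$

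*Proof of Theorem 1.* For $q\ge2$, use the unique admissible pattern. For $q=1$, put $\nu=\lfloor\ln L/(8\Lambda)\rfloor$ and take the mirror-symmetric pattern with left half

$$1^{a_1}0^{a_1}\cdots1^{a_\nu}0^{a_\nu},\qquad\sum_ia_i=\frac L4,\qquad\Big|a_i-\frac L{4\nu}\Big|\le\sqrt L\quad(i<\nu). \tag{10}$$

This pattern is admissible and has $M=4\nu-2$ walls.

In both cases mirror symmetry gives $FD(\sigma)=E_c$. On $\mathcal K$ we have $|D-D(\sigma)|\le4\mu M\le L/4$, and $\|B\|\le gL$. Every interval $[\varepsilon_\alpha-\eta,\varepsilon_\alpha+\eta]$ therefore lies in the central shell.

By (4) and $M\ell\le L$, on $\mathcal K$ we have

$$N_w\le M(1+8\sqrt\mu)\le C\sqrt{ML}\le C\sqrt{L\ln L}.$$

Hence $\|PVP\|\le C\sqrt{L\ln L}$.

Let $\mathcal B$ contain all trapped states. By (8), every eigenstate of $H$ in the range of $\Pi_{\mathcal B}$ obeys the claimed bound on $\langle V\rangle$. By (9), there are at least $|\mathcal B|$ such orthonormal eigenstates.

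Part 2 of Lemma 1 now gives the counts. For $q=1$, we have $M\sqrt\mu\ge c\sqrt{L\ln L}$. For $q\ge2$, we have $k\ge cL$, and $k=L/4$ if $F\ge40(r+1)g$. ∎

## VI. Conclusions

A uniform force breaks ergodicity permanently in a clean interacting chain, at half filling and in the middle of the spectrum. The effect needs no critical gradient. In case (a), it occurs for almost every interaction strength whatever other finite-range, number-conserving terms are present. With internal states, it yields exponentially many nonthermal eigenstates in a translation-invariant chain without fine tuning.

The results have definite limits. The states we construct are a vanishing fraction of the spectrum, so we neither prove nor exclude the MBL of typical states proposed in Refs. [1,2]. The Néel state is not covered. Theorems 1 and 3 exclude a null set of couplings that we do not identify. Our constants are not optimized, and the bounds become effective only far beyond the sizes accessible to exact diagonalization. Whether spinless chains also have exponentially many nonthermal eigenstates remains open.

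## Appendix A: Thermal values in the central shell

Let $\mathcal M(a)$ count the strings on $L/2$ sites with $L/4$ particles and dipole $a$. Join such a string to the mirror image of another with the same $a$. The result has $FD=E_c$. There are at most $L^2$ values of $a$, so the number of these strings is at least

$$\sum_a\mathcal M(a)^2\ge L^{-2}\binom{L/2}{L/4}^2\ge2^LL^{-4}.$$

Since $\|H-FD\|\le gL$, Weyl's inequality places at least $q^{L/2}2^LL^{-4}$ levels in the shell.

The microcanonical distribution of occupation strings is therefore at most $L^4$ times the uniform distribution on $\{0,1\}^L$. Under the latter, $N_w$ is a sum of $L-1$ independent fair bits. By Hoeffding's inequality, it deviates from $(L-1)/2$ by more than $L^{2/3}$ with probability at most $2e^{-2L^{1/3}}$. This proves (3) in case (a).

In case (b), the microcanonical state is at most $L^4$ times the maximally mixed state. In that state, each of the three sums $\sum_jS^a_jS^a_{j+1}$, with $a=x,y,z$, is a sum of independent fair variables $\pm1/4$. The same estimate gives $\langle B\rangle=O(L^{2/3})$, which proves (3).

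## Appendix B: Level clusters

We prove Theorem 2. The family (10) contains at least $L^{(\nu-1)/2}\ge\exp(c\ln^2L)$ patterns. All have the same wall orientations and the same constant

$$E_\sigma=E_c+J_z(L-1)/4-J_zM/2 .$$

By translation invariance, the matrix $G_i$ depends only on $s_i$. Its lowest eigenvalue is at most $\langle\sigma|G_i|\sigma\rangle=0$. Taking a ground state of each $G_i$ therefore gives one trapped state per pattern, all with the same energy $\varepsilon$.

Corresponding walls of two patterns in (10) differ in position by $O(\nu\sqrt L)=o(\ell)$. We may thus use the same cuts for all of them. The particle number in $I_i$ then determines $x_i$, so different patterns have orthogonal spaces $\mathcal K$.

The argument for (9) uses only orthonormality and part 1 of Lemma 1. It shows that $[\varepsilon-\eta,\varepsilon+\eta]$ contains at least as many levels as there are patterns. As in the proof of Theorem 1, this interval lies in the central shell. ∎

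## Appendix C: Infinite-time dynamics

*Proof of Theorem 3.* By (6), there is a constant $C_2$ with $1+4\sqrt{m_i}\le G_i+C_2$ on $\mathcal K_i$. Put

$$\Theta=\sum_i(G_i+C_2)\ge0 .$$

Each trapped state is an eigenvector of $\Theta$, with eigenvalue $\theta_\alpha$. By (4), $\pm PVP\le C_3\Theta$ for some constant $C_3$. By part 3 of Lemma 1, $\langle\sigma|\Theta|\sigma\rangle=C_2M$.

Let $\omega(E)\le CL$ be the norm of the compression of $V$ to the eigenspace of $H$ with energy $E$. The time average removes all matrix elements between different energies, so

$$\big|\overline{\langle V(t)\rangle}\big|\le\langle\sigma|\omega(H)|\sigma\rangle=\int_0^{CL}\big\|\mathbf 1_{\omega(H)>y}|\sigma\rangle\big\|^2dy .$$

Let $\mathcal B_y$ consist of the trapped states with $C_3\theta_\alpha+1\le y$. By (8), $\omega(H)\le y$ on the range of $\Pi_{\mathcal B_y}$. By (9), the integrand is then at most

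$$2\|(1-Q)|\sigma\rangle\|^2+2\sum_{\alpha\notin\mathcal B_y}|\langle\psi_\alpha|\sigma\rangle|^2+2d^{-3}.$$

The first and last terms integrate to $o(1)$, by part 3 of Lemma 1. The middle term integrates to at most

$$2\sum_\alpha|\langle\psi_\alpha|\sigma\rangle|^2(C_3\theta_\alpha+1)\le2(C_2C_3M+1). \qquad∎$$

*Proof of Theorem 4.* Here $d=2^L$. Apply Lemma 3 with $u=h_j$ and $O=n_j$, holding the other fields fixed. By Fubini's theorem and a union bound, (8) holds for all $j$ except with probability at most

$$L\cdot\frac{4\pi d^{-3}}{2W}\le d^{-1}.$$

On this event, (8) also holds for $\Delta=\sum_j|n_j-\sigma_j|$, with error $Ld^{-2}\le1$. By (4), $0\le P\Delta P\le\Theta$. The preceding proof, with $\Delta$ in place of $V$, gives the first claim.

If $j$ is farther than $\ell/4$ from every wall, the projector $Z=|n_j-\sigma_j|$ vanishes on $\mathcal K$. Let $\mathcal B$ contain all trapped states. By (8), each normalized eigenvector $\phi$ in the range of $\Pi_{\mathcal B}$ satisfies $\|Z\phi\|^2\le d^{-2}$. Hence $\|Z\Pi_{\mathcal B}\|\le d^{-1/2}$. Since $\Pi_{\mathcal B}$ commutes with $H$, (9) gives, for every $t$,

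$$\|Ze^{-iHt}|\sigma\rangle\|\le d^{-1/2}+d^{-3/2}+\|(1-Q)|\sigma\rangle\| .$$

Squaring and using part 3 of Lemma 1 proves the second claim. ∎

## References

[1] E. van Nieuwenburg, Y. Baum and G. Refael, Proc. Natl. Acad. Sci. USA **116**, 9269 (2019); arXiv:1808.00471.

[2] M. Schulz, C. A. Hooley, R. Moessner and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).

[3] W. Morong *et al.*, Nature **599**, 393 (2021).

[4] S. Scherg *et al.*, Nat. Commun. **12**, 4490 (2021).

[5] P. Sala, T. Rakovszky, R. Verresen, M. Knap and F. Pollmann, Phys. Rev. X **10**, 011047 (2020).

[6] V. Khemani, M. Hermele and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[7] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[8] B. Kloss, J. C. Halimeh, A. Lazarides and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[9] E. V. H. Doggen, I. V. Gornyi and D. G. Polyakov, Phys. Rev. B **103**, L100202 (2021); arXiv:2012.13722.

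[10] R. Yao, T. Chanda and J. Zakrzewski, arXiv:2101.11061; C. P. Ching, arXiv:2501.10211.

[11] W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.

[12] C. Shang, D. Kim and T. Kuwahara, arXiv:2612.05813.

[13] C. Yin, R. Nandkishore and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024); arXiv:2405.12279.

[14] A. Hassell, Ann. of Math. **171**, 605 (2010).

[15] Y. Colin de Verdière, arXiv:0902.2095; S. Gomes and A. Hassell, arXiv:1811.11346.

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem V.3.3.
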